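\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\HFT}{\mathrm{HFT}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}
\title{Conway mutation on tangles with an unlinked closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert-Cole conjectured that a positive mutation preserves bigraded knot Floer homology whenever a rational closure of the tangle corresponding to the mutation is an unlink. We prove this for all knots, and more generally for all component-preserving mutations and all tangles without closed components. In particular, such mutations preserve the genus and fiberedness of knots. For this last conclusion the closure may also be a trefoil, but it may not be the cinquefoil. We also show that any mutation with an unlinked closure, positive or negative, preserves Bar-Natan's tangle complex over the integers.
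\end{abstract}

\maketitle

\section{Introduction}

Let $L=T\cup T'$ be an oriented link in $S^3$, cut by a sphere into two four-ended tangles. Rotating $T$ by one of the three involutions $\tau$ that exchange its ends in pairs produces a \emph{mutant} $L'=\tau T\cup T'$. The mutation is \emph{positive} if $\tau$ takes incoming ends to incoming ends. Otherwise we orient $L'$ by reversing every component of $\tau T$. A positive mutation is \emph{component-preserving} exactly when the four ends lie on one component of $L$. Following \cite{LC}, we write $\cC_\tau(T)$ for the set of links obtained by closing $T$ with a rational tangle whose arcs join ends exchanged by $\tau$.

Khovanov homology over $\FF_2$ is invariant under mutation \cite{Blo,Weh}. Kotelskiy, Watson and Zibrowius proved that reduced Khovanov homology over any field is invariant under component-preserving mutation \cite{KWZ26}. Baldwin and Levine conjectured the invariance of $\delta$-graded knot Floer homology \cite{BL}. Lambert-Cole proved this when $\cC_\tau(T)$ contains an unlink \cite{LC}, and Zibrowius proved it for all tangles with relative $\delta$-gradings \cite{Zib23}.

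These general theorems do not address the Alexander grading on $\HFK$, which mutation can change, or Khovanov homology over $\ZZ$. We treat both for tangles with an unlinked closure. We were not able to decide whether unreduced Khovanov homology over $\QQ$ is invariant under every mutation of a knot, and nothing below settles that problem.

\subsection{Khovanov homology}

Lambert-Cole showed that a mutation with an unlinked closure preserves unreduced Khovanov homology over every field. His argument compares ranks of skein maps, so it does not control integral torsion. We compare the maps themselves. Let $\br{T}$ denote Bar-Natan's complex over $\ZZ[h,t]$.

\begin{theorem}\label{thm:Kh}
If $\cC_\tau(T)$ contains an unlink, then $\br{T}$ and $\br{\tau T}$ are homotopy equivalent as bigraded complexes. Consequently, for every $T'$ the links $L$ and $L'$ have homotopy equivalent Khovanov complexes over $\ZZ[h,t]$, and in particular
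\[\Kh(L;\ZZ)\cong\Kh(L';\ZZ).\]
\end{theorem}

The Kinoshita--Terasaka knots $KT_{r,n}$ and the Conway knots $C_{r,n}$ are related by a mutation of this kind \cite[Section 5.5]{LC}.

\begin{corollary}
For all $r$ and $n$, the knots $KT_{r,n}$ and $C_{r,n}$ have isomorphic integral Khovanov homology and isomorphic integral Bar-Natan homology.
\end{corollary}

\subsection{Knot Floer homology}

All Floer groups have coefficients in $\FF=\FF_2$. The mutation just mentioned is negative, and it can change $\HFK$. Lambert-Cole proposed that positive mutations behave differently.

\begin{conjecture}[{\cite[Section 7]{LC}}]\label{conj}
If the mutation is positive and $\cC_\tau(T)$ contains an unlink, then $\HFK(L)\cong\HFK(L')$ as bigraded groups.
\end{conjecture}

Bigraded invariance was known for suitably oriented $(2n,-(2m+1))$-pretzel tangles \cite{Zib20}, and for positive mutants after sufficiently many twists are added \cite{LCtw}. Our main theorem is the following.

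\begin{theorem}\label{thm:HFK}
Conjecture \ref{conj} holds in each of the following cases:
\begin{enumerate}
\item the mutation is component-preserving;
\item $T$ has no closed components.
\end{enumerate}
In particular, it holds for knots. In case \textup{(1)} there is also an isomorphism of multigraded link Floer groups $\HFL(L)\cong\HFL(L')$.
\end{theorem}

For knots, the hypothesis on the closure can be weakened.

\begin{theorem}\label{thm:trefoil}
Let $K'$ be obtained from a knot $K$ by a positive mutation $\tau$ on $T$. If $\cC_\tau(T)$ contains a knot $C$ with $\dim\HFK(C)\le3$, such as a trefoil, then $\HFK(K)\cong\HFK(K')$ as bigraded groups, up to an overall shift of the Maslov grading.
\end{theorem}

The bound is sharp. The Kinoshita--Terasaka and Conway knots differ by a positive mutation on the $(3,2)$-pretzel tangle, and a corresponding closure is $T(2,5)$, for which $\dim\HFK=5$ \cite[Section 7]{LC}.

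Floer homology detects genus, fiberedness and the Thurston norm \cite{OS04,Ni,OS08}, so the theorems have purely topological consequences.

\begin{corollary}
Let $\tau$ be a positive mutation on $T$.
\begin{enumerate}
\item If $L$ is a knot and $\cC_\tau(T)$ contains the unknot or a trefoil, then $g(L)=g(L')$, and $L$ is fibered if and only if $L'$ is.
\item If $\tau$ is component-preserving, $\cC_\tau(T)$ contains an unlink, and neither link has a split unknotted component, then $L$ and $L'$ have the same Thurston norm.
\end{enumerate}
\end{corollary}

The quotient of the exterior of any strongly invertible knot is a tangle with an unknotted closure. The results therefore reach well beyond sums of rational tangles. Theorems \ref{thm:HFK} and \ref{thm:trefoil} rest on Zibrowius's classification of the curves that occur in his tangle invariant. What we add is that a small closure forces all the special curves to have one slope.

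\section{Khovanov mutation invariance}

\subsection{The bracket}

Let $R=\ZZ[h,t]$ and $A=R[X]/(X^2-hX-t)$. We work in the homotopy category of the corresponding category of dotted cobordisms \cite{BN,Kho}. For a diagram $T$, we let $\br{T}$ be the cube of resolutions without the orientation-dependent grading shift. We use four standard facts.

\begin{enumerate}
\item[(K1)] The bracket respects planar composition and is an isotopy invariant up to an overall shift.
\item[(K2)] Up to a shift, a disjoint circle contributes a tensor factor $A$, on which a dot acts by $X$.
\item[(K3)] If $p$ and $q$ lie on one component, the dot map $X_p$ is homotopic to $X_q$ or to $h-X_q$. The homotopy across a crossing is the reversed saddle. Since a dot can thus be moved away from any Reidemeister move, the equivalences in (K1) respect the dot on each component, up to homotopy and $X\mapsto h-X$.
\item[(K4)] Capping two adjacent ends is left adjoint to adding an arc with two new ends. The unit of this adjunction is the saddle.
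\end{enumerate}

We compose four-ended tangles by stacking, with the left factor on top. Let $1$ be the pair of vertical arcs. Let $e=a_1\sqcup a_2$, where $a_1$ joins the top ends and $a_2$ joins the bottom ends. Let $\sigma$ be the crossing whose bracket is the cone of the saddle $1\to e$. Finally, let $N(T)$ be the link obtained by capping the top and the bottom of $T$.

\subsection{Two saddle maps}

In this subsection $N(T)$ is an unlink. Capping only the top of $T$ gives a two-ended tangle $\widehat T$ whose closure is an unlink. Hence $\widehat T$ is isotopic to a trivial arc together with a split unlink. By (K1) and (K2),
\[\br{\widehat T}\simeq a_2\otimes W,\qquad \br{eT}\simeq e\otimes W,\]
where $W$ is a graded free $R$-module in a single homological degree. In the same way $\br{Te}\simeq e\otimes W'$. The diagrams $N(eT)$ and $N(Te)$ both consist of $N(T)$ and a circle. So $W$ and $W'$ have the same bigraded rank, and we identify them. The saddles above and below $T$ are then maps
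\[s_1,\,s_2\colon \br{T}\longrightarrow e\otimes W\]
of the same degree, with cones $\br{\sigma T}$ and $\br{T\sigma}$.

\begin{lemma}\label{lem:saddles}
There is a degree-preserving automorphism $G$ of $e\otimes W$ with $G\circ s_1\simeq s_2$.
\end{lemma}

\begin{proof}
Write $E=\End(e)=A_1\otimes_RA_2$, where $A_i$ is generated by the dot $X_i$ on $a_i$. Let $M$ be the $E$-module of homotopy classes of maps $\br{T}\to e$ of all bidegrees, and let
\[F=\Hom(e\otimes W,e)=E\otimes W^\vee.\]
Precomposition gives $E$-linear maps $s_1^*,s_2^*\colon F\to M$.

By (K4), the assignment $f\mapsto(\mathrm{id}_{a_1}\sqcup f)\circ s_1$ is an isomorphism $\Hom(\br{\widehat T},a_2)\to M$. Together with the symmetric statement for $s_2$, this shows that the restrictions
\begin{equation}\label{eq:bases}
s_1^*\colon A_2\otimes W^\vee\to M,\qquad s_2^*\colon A_1\otimes W^\vee\to M
\end{equation}
are isomorphisms. Under the identification $M\cong\Hom(\br{\widehat T},a_2)$, the element $X_1$ acts by a dot on the cap of $\widehat T$, and $X_2$ acts by a dot at an end of $\widehat T$. We construct a degree-preserving $E$-linear automorphism $g$ of $F$ with $s_1^*g=s_2^*$.

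First suppose that the two caps lie on the same component of $N(T)$. By (K3), $X_1$ acts on $M$ as $X_2$ or as $h-X_2$. Every basis of $M$ over $A_1$ is therefore a basis over $A_2$. Fix a homogeneous basis $\{\pi_j\}$ of $W^\vee$. By \eqref{eq:bases}, both $\{s_1^*\pi_j\}$ and $\{s_2^*\pi_j\}$ are bases of $M$ over $A_2$, and corresponding elements have the same degree. The change-of-basis matrix, viewed as a matrix over $E$, is the required $g$.

Now suppose that the caps lie on different components. The top cap then lies on a closed component of $\widehat T$. By (K2) and (K3), its dot acts as $X$ or $h-X$ on one tensor factor $A$ of $W$. Since $A^\vee\cong A$ as an $A$-module, $M\cong A_2\otimes W^\vee$ is free over $E$. The maps $s_i^*$ are surjective by \eqref{eq:bases}, so
\[F\cong M\oplus\ker s_1^*\cong M\oplus\ker s_2^*.\]
The ring $E$ is non-positively graded with $\ZZ$ in degree zero, so finitely generated graded projective $E$-modules are graded free. The two kernels are thus free of the same graded rank. An isomorphism between them, together with the identity on $M$, gives $g$.

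In either case, let $G$ be the automorphism of $e\otimes W$ with components $g(\pi_j)$. The identities $g(\pi_j)\circ s_1\simeq\pi_j\circ s_2$ say that $G\circ s_1\simeq s_2$.
\end{proof}

\subsection{Mutation}

The idea of trading the mutation for a crossing that moves from one side of the tangle to the other is taken from \cite{LC}; compare also \cite{Wat}.

\begin{proof}[Proof of Theorem \ref{thm:Kh}]
Adding half-twists to the ends of a tangle induces an equivalence of the homotopy category. After adding twists, we may assume that the unlinked closure is $N(T)$. The involution $\tau$ then becomes the one that exchanges the two ends of each cap, which is rotation about the vertical axis.

By Lemma \ref{lem:saddles}, the cones of $s_1$ and $s_2$ are homotopy equivalent, so $\br{\sigma T}\simeq\br{T\sigma}$. A flype carries $\sigma T$ to $(\tau T)\sigma$. Composing with $\sigma^{-1}$ gives $\br{\tau T}\simeq\br{T}$ up to an overall shift.

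To determine the shift, return to the original diagram $T$. The diagram $N(\tau T)$ is a rotated copy of $N(T)$, so the two have isomorphic cubes of resolutions. Their homology over $\QQ$ at $h=t=0$ is nonzero and finite-dimensional, so the shift is zero.

Finally, $L$ and $L'$ have the same numbers of positive and of negative crossings. The statement for links follows from (K1).
\end{proof}

\section{Immersed curves}

\subsection{Slopes}

Let $S$ be the boundary of the tangle ball with the four ends removed. It is the quotient of $\RR^2\setminus\ZZ^2$ by the group generated by the point reflections at lattice points. The punctures correspond to the elements of $\ZZ^2/2\ZZ^2$, and the three involutions are the translations by the nonzero elements.

A slope $r$ has a primitive vector $v_r$. We call $v_r$ mod $2$ the \emph{class} of $r$ and identify it with the corresponding involution. Thus $\cC_\tau(T)$ consists of the closures of $T$ by rational tangles $Q_s$ whose slope $s$ has class $\tau$. The two open strands of $T$ also pair the punctures, which defines a class $c(T)$. Each strand joins an incoming end to an outgoing end, so
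\begin{equation}\label{eq:class}
\tau\neq c(T)\quad\text{if $\tau$ is positive.}
\end{equation}

A \emph{rational curve} of slope $r$ is the simple closed curve $\rho_r\subset S$ that lifts to lines of slope $r$.

To define a \emph{special curve} of slope $r$, take an integer $n\ge1$ and the line through the lattice points $z_k=z_0+kv_r$. Push the line slightly to the left of $z_k$ when $k\equiv1,\dots,2n \pmod{4n}$, and slightly to the right otherwise. Then project to $S$.

\subsection{The tangle invariant}

Zibrowius assigns to an oriented tangle $T$ a finite collection $\HFT(T)$ of immersed closed curves in $S$ with local systems over $\FF$. It has a relative $\delta$-grading and a relative Alexander grading for each component of $T$. These are recorded at the intersections of the curves with four arcs on the equator, and two gradings of one curve differ by an overall shift. The ungraded curves do not depend on the orientation of $T$. By construction, rotating an oriented tangle by $\tau$ rotates its graded curves by $\tau$.

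We use the following results of \cite{Zib20,Zib23}; see also the exposition in \cite{KWZ24}. For the outer tangle $T'$, let $\Gamma(T')$ be its invariant transported to $S$ by the gluing map.

\begin{theorem}[Zibrowius]\label{thm:Z}\leavevmode
\begin{enumerate}
\item Every component of $\HFT(T)$ is either a rational curve whose slope has class $c(T)$, with some local system, or a special curve with the trivial local system.
\item Special components occur in conjugate pairs, whose two members have the same slope.
\item $\Gamma(Q_s)$ is $\rho_s$ with the one-dimensional local system.
\item There is a relatively graded isomorphism
\[\HFL(T\cup T')\otimes V^{\otimes i}\cong\HF(\Gamma(T'),\HFT(T)).\]
Here $V$ is two-dimensional, supported in one $\delta$-grading and two consecutive Alexander gradings. The exponent $i$ is $1$ if the four ends lie on one component and $0$ otherwise.
\end{enumerate}
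\end{theorem}

The right side of (4) is a direct sum over pairs of components. Suppose two components are non-homotopic and in minimal position, with local systems of dimensions $d$ and $d'$. Then each intersection point contributes $\FF^{dd'}$, in a grading that depends only on the underlying graded curves.

The total Alexander grading is computed by winding numbers. Give each puncture $p$ the sign $\epsilon(p)=\pm1$ according to whether the tangle enters or leaves there. The signs sum to zero, so they define a homomorphism $\epsilon\colon H_1(S)\to\ZZ$. Let $x,y$ be intersection points of two components, and let $\ell$ run from $x$ to $y$ along the curve of $T$ and back along the other curve. Up to a global sign convention,
\begin{equation}\label{eq:A}
A(y)-A(x)=\epsilon(\ell).
\end{equation}

\section{$\HFK$ and mutation}

\subsection{Special curves}

\begin{lemma}\label{lem:three}
Orient $T$ so that the orientation extends over $Q_s$. If $\gamma$ is a special component of $\HFT(T)$ of slope $r\ne s$, then $\HF(\rho_s,\gamma)$ occupies at least three Alexander gradings and has dimension at least $4$.
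\end{lemma}

\begin{proof}
Choose coordinates on the lattice with $v_s=(1,0)$ and $v_r=(q,p)$, where $p>0$. The lifts of $\rho_s$ are the horizontal lines at half-integer heights. Each arc of $Q_s$ joins an incoming end to an outgoing end, so the signs $\epsilon$ alternate along every row of lattice points.

A lift $\tilde\gamma$ of $\gamma$ crosses the line at height $j+\frac12$ exactly once, at a point $x_j$. In particular $\gamma$ and $\rho_s$ are in minimal position. Between $x_{j-1}$ and $x_j$, the lift passes through a gap in row $j$. Let $p_j$ be the lattice point immediately to the left of this gap.

This arc of $\tilde\gamma$ projects into one of the two disks bounded by $\rho_s$. After sliding its ends along $\rho_s$, it separates the two punctures in that disk. So the loop in \eqref{eq:A} is homologous to a small loop about $p_j$, plus a multiple of $\rho_s$. Since $\epsilon(\rho_s)=0$,
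\[A(x_j)-A(x_{j-1})=\epsilon(p_j)\in\{\pm1\}.\]

If $A(x_j)$ took only two values, these increments would alternate. Two rows an even distance apart would then have the same increment. Consider the rows containing $z_0$ and $z_{2n}$, which are $2np$ apart. The curve passes to the right of $z_0$ and to the left of $z_{2n}$. The two increments are therefore
\[\epsilon(z_0)\qquad\text{and}\qquad\epsilon\bigl(z_{2n}-(1,0)\bigr)=-\epsilon(z_{2n})=-\epsilon(z_0),\]
where we used $z_{2n}\equiv z_0$ mod $2$. They differ, so at least three gradings occur. A closed sequence of steps $\pm1$ that takes three values has at least four terms.
\end{proof}

\begin{proposition}\label{prop:slope}
Let $\tau$ be positive and let $s$ be a slope of class $\tau$. Suppose that $C=T\cup Q_s$ is an unlink, or a knot with $\dim\HFK(C)\le3$. Then every special component of $\HFT(T)$ has slope $s$.
\end{proposition}

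\begin{proof}
By \eqref{eq:class}, the four ends lie on one component of $C$. The conclusion concerns only the ungraded curves, so we may reorient $T$ to agree with an orientation of $C$. Theorem \ref{thm:Z} gives
\begin{equation}\label{eq:closure}
\HFK(C)\otimes V\cong\HF(\rho_s,\HFT(T)).
\end{equation}

If $C$ is an unlink, then $\HFK(C)$ lies in a single Alexander grading. The left side of \eqref{eq:closure} therefore occupies two gradings, and Lemma \ref{lem:three} excludes special components of slope other than $s$.

If $\dim\HFK(C)\le3$, the left side has dimension at most $6$. By Lemma \ref{lem:three} and Theorem \ref{thm:Z}(2), a special component of slope other than $s$ and its conjugate would together contribute at least $8$.
\end{proof}

\subsection{The action of the mutation}

We now return to the orientation of $T$ inherited from $L$. We replace the Alexander gradings of the two open strands by their sum, and keep those of the closed components.

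\begin{proposition}\label{prop:fixed}
Let $\tau$ be positive, and suppose that the slope of every special component of $\HFT(T)$ has class $\tau$. Then $\HFT(T)$ and $\HFT(\tau T)$ have the same underlying graded curves. They can differ only in the local systems on rational components, and corresponding local systems have equal dimensions.
\end{proposition}

\begin{proof}
We have $\HFT(\tau T)=\tau\HFT(T)$, so it suffices to show that $\tau$ fixes each underlying graded curve.

A translation preserves slopes, so $\tau$ fixes every rational curve up to isotopy. Let $\gamma$ be a special component of slope $r$. By hypothesis, $\tau$ is induced by translation by $v_r$. The translated lift passes to the left of $z_k$ exactly when
\[k\equiv2,\dots,2n+1\pmod{4n}.\]
The point reflection at $z_1$ sends $z_k$ to $z_{2-k}$ and exchanges the two sides of the line. It therefore takes the original lift to the same curve. This reflection is a deck transformation, so $\tau\gamma=\gamma$.

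Because $\tau$ is positive, it preserves the signs of the punctures. Hence, for any component $\gamma$, the gradings on $\gamma$ and $\tau\gamma$ are two gradings of the same curve with the same puncture weights, and they differ by a shift. Since $\tau$ permutes the four equatorial arcs, the finite multiset of gradings of the intersections with these arcs is the same for $\gamma$ and $\tau\gamma$. The shift is therefore zero.
\end{proof}

\begin{proposition}\label{prop:pair}
Under the hypotheses of Proposition \ref{prop:fixed}, suppose also that the mutation is component-preserving. Then $\HFL(L)\cong\HFL(L')$ as multigraded groups, up to an overall shift of the $\delta$-grading.
\end{proposition}

\begin{proof}
The four ends lie on one component, so $c(T)\ne c(T')$. By Theorem \ref{thm:Z}(1), no rational component of $\HFT(T)$ is homotopic to a component of $\Gamma(T')$. Its contribution to the pairing therefore depends only on its underlying graded curve and the dimension of its local system. By Proposition \ref{prop:fixed} and Theorem \ref{thm:Z}(4), there is a relatively multigraded isomorphism
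\[\HFL(L)\otimes V\cong\HFL(L')\otimes V.\]
Dividing Poincar\'e polynomials removes the factor $V$. The Alexander support of link Floer homology is symmetric about the origin, so there is no shift in the Alexander gradings.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:trefoil}]
Every mutation of a knot is component-preserving. Apply Propositions \ref{prop:slope} and \ref{prop:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HFK}]
In case (1), Propositions \ref{prop:slope} and \ref{prop:pair} give the isomorphism up to a shift of the $\delta$-grading.

In case (2), the unlinked closure $T\cup Q_s$ is the unknot by \eqref{eq:class}. Both sides of \eqref{eq:closure} then have dimension $2$. A rational component of $\HFT(T)$ has slope different from $s$, again by \eqref{eq:class}, so it meets $\rho_s$ at least twice. Its local system must be one-dimensional, and over $\FF_2$ there is only one such local system. Propositions \ref{prop:slope} and \ref{prop:fixed} now show that $\HFT(T)$ and $\HFT(\tau T)$ agree as graded curves with local systems. Theorem \ref{thm:Z}(4) and the symmetry of the Alexander grading give $\HFK(L)\cong\HFK(L')$, again up to a shift of the $\delta$-grading.

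When $\cC_\tau(T)$ contains an unlink, the main theorem of \cite{LC} gives $\HFK_\delta(L)\cong\HFK_\delta(L')$ for every $\delta$. The total groups are nonzero and finite-dimensional, so the shift vanishes in both cases.
\end{proof}

\section{Discussion}

One case of Conjecture \ref{conj} is not proved here: the tangle $T$ has closed components and the mutation exchanges arcs between two components of $L$. Propositions \ref{prop:slope} and \ref{prop:fixed} still apply. However, rational curves of $T$ and $T'$ may now be parallel, and then their local systems affect the pairing. A positive mutation reverses each rational curve of $T$ and so inverts its monodromy. A positive answer to the following question would therefore complete the proof.

\begin{question}
Suppose that $T$ has an unlinked closure whose class differs from $c(T)$. Is the monodromy of every rational component of $\HFT(T)$ conjugate to its inverse?
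\end{question}

The proof of Theorem \ref{thm:Kh} uses the unlink to replace both $\br{eT}$ and $\br{Te}$ by sums of copies of $e$. For a general closure, the knotting is tied into the bottom arc in one complex and into the top arc in the other, and the two need not be equivalent. The argument therefore does not extend directly to arbitrary tangles.

\end{document}
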